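\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]

\title{A short Proof of the Barth--Rams Equations\\
for Surfaces with three-divisible Sets of Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barth and Rams found the equations of quartics, quintics and sextics
in $\PP_3(\C)$ with a three-divisible set of $6$, $12$, resp.\ $18$
cusps, and showed that $18$ is the least possible number on a sextic.
We give a short proof of both results. The study of linear systems
of curves on the sextic is replaced by one polynomial identity.
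\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $Y\subset\PP_3(\C)$ be a surface of degree $d$ whose singularities
are rational double points, and let $\pi:X\to Y$ be its minimal
resolution. A \emph{cusp} is a point of type $A_2$, analytically
$xy=z^3$. Its fibre in $X$ consists of two $(-2)$-curves meeting once.
Cusps $P_1,\dots,P_n$ form a \emph{3-divisible} set if, for a suitable
ordering $E_\nu',E_\nu''$ of the two curves over each $P_\nu$,
$$\sum_{\nu=1}^n(2E_\nu'+E_\nu'')\in 3\cdot NS(X).$$
Further rational double points on $Y$ are allowed. \emph{This note
gives a short proof of the description, due to Barth and Rams
\cite{br1}, of the surfaces of degree $4$, $5$, $6$ with such a set
of the least possible positive size.}

For $d=4$ and $d=5$ Tan \cite{t} showed that a non-empty 3-divisible
set has $n=6$, resp.\ $n\geq12$ points. We do not use these bounds.
The two results of \cite{br1} to be proved here are the following.

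\medskip\noindent
\textbf{Theorem~\ref{eighteen}.} \emph{If $d=6$, a non-empty
3-divisible set consists of $n\geq18$ cusps.}

\medskip\noindent
\textbf{Main Theorem.} \emph{Let $Y$ carry a 3-divisible set of $n$
cusps, where $(d,n)=(4,6)$, $(5,12)$ or $(6,18)$. Then there are
distinct curves $C',C''\subset Y$ through these cusps, cubic forms
$s',s''$ cutting out $3C',3C''$, and a quadratic form $s$ cutting out
$C'+C''$, with $s's''=s^3$ on $Y$. Moreover:
\begin{itemize}
\item for $d=4$ and a suitable choice of the forms, the sextic
$s's''-s^3=0$ is the union of $Y$ and a quadric;
\item for $d=5$ it is the union of $Y$ and a plane;
\item for $d=6$ it is $Y$ itself, unless $s's''-s^3$ is the zero
polynomial. In that case $Y$ is given by $l'l''f-g^3=0$ with forms
$l',l'',g,f$ of degrees $1,1,2,4$.
\end{itemize}}

\noindent
(See theorem~\ref{contact}, lemma~\ref{fourfive} and
theorem~\ref{sextics}.) The bound $18$ is used in \cite{br2} to
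compute codes of sextics. The equations are the starting point for
the work of Rams \cite{r} on quartics, and for the quintics with $18$
cusps of Borisov and Rito \cite{bori}. We know of no proof of the full
statement other than the original one.

We keep the plan of \cite{br1}: Riemann--Roch produces the two curves,
provided that on a sextic neither of them can move, and unique
factorization governs the case $s's''\equiv s^3$. The difficult step
is that the curves do not move \cite[prop.~1.2]{br1}. Barth and Rams
prove this by classifying the possible moving parts, with the Hodge
index theorem, Bertini's theorem, adjunction and Castelnuovo's bound.
The changes made here are these:
\begin{itemize}
\item That classification is replaced by one of the classical syzygies
between the three quadrics through a twisted cubic (prop.~\ref{rigid}).
This is the main point.
\item Sections are taken on the smooth locus of $Y$. The relation
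$s's''=s^3$ then reads $(u')^3(u'')^3=(u'u'')^3$, and no comparison of
linear systems along the exceptional curves is needed.
\item In the case $s's''\equiv s^3$ we need no elliptic curves on the
quartic and no count of cusps on plane sections of the sextic.
\end{itemize}
The intersection computation in lemma~\ref{nocube}, the factorization
(\ref{split}), and the ideas of the double line on the quintic and of
gluing two conics on the sextic come from \cite{br1}; for the first
see also \cite[lemma~2.1]{r}. Multiplying sections of torsion twists
is a standard device, cf.\ \cite{reid,c}. The quadrics through a twisted
cubic also occur in \cite{r}, where they locate the six cusps of a
quartic. No result of these papers is assumed in the proofs of the two
theorems above. As a supplement we shorten the proof that quintics
with $12$ three-divisible cusps form an irreducible family.

\medskip
\emph{Convention:} We work over $\C$ and in the Zariski topology.
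A form is a homogeneous polynomial in $x_0,\dots,x_3$, a curve on $Y$
is an effective Weil divisor, and $\varphi=0$ is the equation of $Y$.

\section{Contact surfaces}

In this section $d=4$, $5$ or $6$, and $P_1,\dots,P_n$ is a non-empty
3-divisible set. The surface $Y$ is irreducible and normal. Put
$\OO_X(k):=\pi^*\OO_Y(k)$. We use two standard properties of rational
double points \cite[ch.~III]{bpv}:
$$K_X=\OO_X(d-4),\qquad H^i(X,\OO_X(k))=H^i(Y,\OO_Y(k)).$$
In particular $q(X)=0$, so $NS(X)=\mathrm{Pic}(X)$, and there is a line
bundle $\LL$ on $X$ with $3\LL\sim\sum(2E_\nu'+E_\nu'')$. It satisfies
$$(\LL.E_\nu')=-1,\quad(\LL.E_\nu'')=0,\quad(\LL.\OO_X(1))=0,\quad
(\LL.\LL)=-\frac{2n}{3}.$$

Let $U$ be the smooth locus of $Y$, viewed also as an open subset of
$X$. The bundle $\TT:=\LL|U$ has trivial cube. Fix an isomorphism
$\TT^{3}\cong\OO_U$ and put
$$V_k':=H^0(U,\TT^{-1}(k)),\qquad V_k'':=H^0(U,\TT(k)).$$
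Since $Y$ is a normal hypersurface, each section of $\OO_U(k)$ is the
restriction of a form of degree $k$. So a product of three elements of
$V_1'$, or of three elements of $V_1''$, is given by a cubic form. The
product of an element of $V_1'$ with one of $V_1''$ is given by a
quadratic form.

\begin{lemm}\label{nocube}
\textbf{a)} If $W\subset Y$ is an open neighbourhood of some $P_\nu$,
then $\TT$ is non-trivial on $W\cap U$.

\textbf{b)} If $u\neq0$ lies in $V_k'$ or $V_k''$, there is no form $p$
with $u^3=p^3|U$. In particular $V_k'=V_k''=0$ for $k\leq0$.
\end{lemm}

\begin{proof}
a) A trivializing section is a rational section of $\LL$ whose divisor
near $\pi^{-1}(P_\nu)$ is $a'E_\nu'+a''E_\nu''$, with integers
$a',a''$. Intersecting with $E_\nu'$ and $E_\nu''$ gives $a''-2a'=-1$
and $a'-2a''=0$. Hence $3a''=1$, which is absurd.

b) Otherwise $u/p$ has neither zeros nor poles on $U$ and trivializes
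$\TT^{-1}$ or $\TT$, against a). For $k=0$ the section $u^3$ is a
constant, hence a cube, and for $k<0$ it vanishes.
\end{proof}

Riemann--Roch gives $\chi(\OO_X(1)\mp\LL)=\chi(\OO_Y(1))-n/3$, and Serre
duality gives $h^2(\OO_X(1)\mp\LL)=h^0(\OO_X(d-5)\pm\LL)$. Restriction
of sections from $X$ to $U$ is injective. Therefore
\begin{equation}\label{rr}
\left.\begin{array}{l}
\dim V_1'+\dim V_{d-5}''\\[2pt]
\dim V_1''+\dim V_{d-5}'
\end{array}\right\}\ \geq\ \chi(\OO_Y(1))-\frac n3,
\qquad\mbox{where}\quad
\begin{array}{c|ccc}
d&4&5&6\\ \hline
\chi(\OO_Y(1))&4&5&8
\end{array}
\end{equation}

\begin{prop}\label{rigid}
On a sextic, $\dim V_1'\leq1$ and $\dim V_1''\leq1$.
\end{prop}

\begin{proof}
Suppose that one of these spaces contains linearly independent
sections $u,v$. Let $c_0,c_1,c_2,c_3$ be the cubic forms restricting to
$u^3,u^2v,uv^2,v^3$. They are linearly independent, because $v/u$ is not
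constant. The three sextics on the left below vanish on $Y$, so there
are \emph{constants} $\alpha,\beta,\gamma$ with
$$c_1c_3-c_2^2=\alpha\varphi,\qquad
c_1c_2-c_0c_3=\beta\varphi,\qquad
c_0c_2-c_1^2=\gamma\varphi.$$
Now the identity
$$c_0(c_1c_3-c_2^2)+c_1(c_1c_2-c_0c_3)+c_2(c_0c_2-c_1^2)=0$$
shows $\alpha c_0+\beta c_1+\gamma c_2=0$, hence
$\alpha=\beta=\gamma=0$. Thus $c_1/c_0=c_2/c_1=c_3/c_2$ as rational
functions on $\PP_3$. Write this non-constant function as $q/p$, with
coprime forms $p,q$ of equal positive degree. From $c_3p^3=c_0q^3$ we
see that $p^3$ divides the cubic $c_0$. So $c_0$ is the cube of a linear
form, contradicting lemma~\ref{nocube}~b).
\end{proof}

\begin{theo}\label{eighteen}
If $d=6$, a non-empty 3-divisible set consists of $n\geq18$ cusps.
\end{theo}

\begin{proof}
Prop.~\ref{rigid} and (\ref{rr}) give $2\geq 8-n/3$.
\end{proof}

\begin{theo}\label{contact}
Let $(d,n)=(4,6)$, $(5,12)$ or $(6,18)$.

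\textbf{a)} Both $V_1'$ and $V_1''$ are non-zero. For $d=4$ they have
dimension $\geq2$.

\textbf{b)} Choose non-zero $u'\in V_1'$ and $u''\in V_1''$, and let
$C',C''\subset Y$ be the closures of their zero divisors. These curves
are distinct, and each contains $P_1,\dots,P_n$. The forms $s',s'',s$ of
degrees $3,3,2$ with
$$s'|U=(u')^3,\qquad s''|U=(u'')^3,\qquad s|U=u'u''$$
cut out $3C'$, $3C''$, $C'+C''$, and $s's''=s^3$ on $Y$.
\end{theo}

\begin{proof}
a) In the three cases the right side of (\ref{rr}) is $2,1,2$. For
$d=4,5$ we have $V_{d-5}'=V_{d-5}''=0$ by lemma~\ref{nocube}~b). For
$d=6$ both summands are $\leq1$ by prop.~\ref{rigid}, so both equal $1$.

b) If $C'=C''$, then $u''/u'$ trivializes $\TT^2\cong\TT^{-1}$ on $U$.
If $C'$, say, misses $P_\nu$, take a linear form $l$ with
$l(P_\nu)\neq0$. Then $u'/l$ trivializes $\TT^{-1}$ on a punctured
neighbourhood of $P_\nu$. Both are excluded by lemma~\ref{nocube}~a).
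The rest holds by construction.
\end{proof}

\section{The equations}

With the notation of theorem~\ref{contact} we have
$$s's''-s^3=r\cdot\varphi,\qquad \deg(r)=6-d.$$
If $r\neq0$, this is the equation asserted in the Main Theorem. It
remains to treat the case $r=0$.

In this case the cubic $s'$ divides $s^3$, so the quadric $s$ is a
product of two linear forms $l',l''$. By lemma~\ref{nocube}~b), $s'$ is
not a cube. So $l',l''$ are linearly independent, and we may take them,
in a suitable order, as coordinates $x_0,x_1$ such that up to constant
factors
\begin{equation}\label{split}
s'=x_0^2x_1,\qquad s''=x_0x_1^2.
\end{equation}

Consider an irreducible factor of $\varphi(0,x_1,x_2,x_3)$ other than
$x_1$, and the curve $\Gamma\subset Y$ which it defines in the plane
$x_0=0$. The exponent of this factor is the multiplicity of $\Gamma$ in
the scheme $x_0=\varphi=0$, that is, the order of $x_0|Y$ along
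$\Gamma$. As $x_1$ does not vanish along $\Gamma$, this is also the
order of $s''|Y$, a multiple of $3$. The same argument applies to the
plane $x_1=0$ and the cubic $s'$. Collecting all cubes we obtain
\begin{equation}\label{planes}
\begin{array}{l}
\varphi(0,x_1,x_2,x_3)=x_1^e\cdot g'(x_1,x_2,x_3)^3,\\[2pt]
\varphi(x_0,0,x_2,x_3)=x_0^e\cdot g''(x_0,x_2,x_3)^3,
\end{array}
\end{equation}
where $g',g''$ are forms and $e\in\{0,1,2\}$ is the residue of $d$
modulo $3$.

\begin{lemm}\label{fourfive}
\textbf{a)} For $d=4$ there is a choice of $u',u''$ with $r\neq0$.

\textbf{b)} For $d=5$ always $r\neq0$.
\end{lemm}

\begin{proof}
a) Fix $u''$. If $r=0$, then by (\ref{split}) the form $s''$ determines
$s'$, and hence $u'$, up to a constant factor. But $\dim V_1'\geq2$.

b) If $r=0$, then (\ref{planes}) holds with $e=2$. So each monomial of
$\varphi$ is divisible by $x_0^2$, $x_0x_1$ or $x_1^2$. Then $Y$ is
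singular along the line $x_0=x_1=0$, whereas its singularities are
isolated.
\end{proof}

\begin{theo}\label{sextics}
If $d=6$ and $r=0$, then $\varphi=l'l''f-g^3$ with a quadratic form $g$
and a quartic form $f$.
\end{theo}

\begin{proof}
Now $e=0$ in (\ref{planes}). The binary forms $g'(0,x_2,x_3)$ and
$g''(0,x_2,x_3)$ have the same cube $\varphi(0,0,x_2,x_3)$. After
multiplying $g''$ by a cube root of unity they are equal, say to $h$.
Put $g:=h-g'-g''$. This form restricts to $-g'$ on $x_0=0$ and to $-g''$
on $x_1=0$. So $\varphi+g^3$ vanishes on both planes and is divisible
by $x_0x_1=l'l''$.
\end{proof}

This completes the proof of the Main Theorem.

\medskip
We end with the supplement on quintics. The following shape of the
equation is reached in the proof of \cite[thm.~2.1]{br1} by going through
the possible intersections of the quadric with the residual plane.
One local argument suffices.

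\begin{prop}\label{quintics}
For $d=5$ there are linear forms $l,l_1,l_2$ and quadratic forms
$q_1,q_2$ (the zero form being allowed) with
$$r\cdot\varphi=(l_1^3+rq_1)(l_2^3+rq_2)-(l_1l_2+rl)^3.$$
\end{prop}

\begin{proof}
Let $R$ be the plane $r=0$. It is enough to show that $s'|R$ is a cube
$l_1^3$. Then by symmetry $s''|R=l_2^3$, and $s|R=l_1l_2$ after
multiplying $l_1$ by a cube root of unity.

We may assume $s'|R\neq0$. Let $\Gamma$ be a component of the plane
cubic $s'=r=0$. We work in the local ring $(A,\mm)$ of $\PP_3$ at the
generic point of $\Gamma$, with all forms dehomogenized. There
$r,s',s\in\mm$ and $r\notin\mm^2$. We claim $s'\in(r)+\mm^3$, which
forces the plane cubic to be a triple line.

If $s''$ is a unit, the claim follows from $s's''=s^3+r\varphi$.
Otherwise $r\varphi\in\mm^2$, so $\varphi\in\mm$, and $A/(\varphi)$ is a
discrete valuation ring. Let $t\in\mm$ lift a uniformizer. The orders of
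$s'$ and $s''$ in $A/(\varphi)$ are positive multiples of $3$. Hence
$s',s''\in(\varphi,t^3)$ and $s\in(\varphi,t^2)$, so that
$$r\varphi=s's''-s^3=a\varphi^2+b\varphi t^3+ct^6,\qquad a,b,c\in A.$$
Here $\varphi$ must divide $c$, and $r\equiv a\varphi$ modulo $t^3$.
Since $r\notin\mm^2$, the element $a$ is a unit. Thus
$s'\in(\varphi,t^3)=(r,t^3)$.
\end{proof}

Conversely, for general $r,l,l_1,l_2,q_1,q_2$ the formula of
prop.~\ref{quintics} defines a quintic whose singular locus is a
3-divisible set of $12$ cusps \cite[thm.~1.1 and sect.~1.3]{br2}. So
the set of all quintics with $12$ three-divisible cusps lies between
an irreducible set and its closure, and is itself irreducible.

\end{document}
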